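# Fast Distributed Coloring Without Shared Randomness: Subquadratic, but Not Near-Linear, Message Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the message complexity of fast vertex coloring in the KT1 CONGEST model, where nodes know the identifiers of their neighbors. Pai, Pandurangan, Pemmaraju, and Robinson (PODC 2021) gave the first algorithms with subquadratic message complexity. Their algorithms broadcast a random seed and take polynomially many rounds. We give a zero-error algorithm that uses only private coins and takes $O(\log^3 n)$ rounds. It sends $\tilde O(n\Delta^{2/3})$ messages with $\Delta+1$ colors, and $\tilde O(n\sqrt{\Delta/\varepsilon})$ messages with $(1+\varepsilon)\Delta$ colors. We also prove that every zero-error algorithm with private coins and polylogarithmic running time needs $\tilde\Omega(n^{11/8})$ messages, even with $2\Delta$ colors. With shared coins, $\tilde O(n)$ messages suffice for $2\Delta$ colors.

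## 1 Introduction

Coloring a network of maximum degree $\Delta$ with $\Delta+1$ colors is a central problem of distributed computing. Randomized algorithms solve it in a logarithmic number of rounds or fewer [Joh99, CLP20]. These algorithms communicate over every edge, so they may send $\Theta(n^2)$ messages.

We focus on the *KT1 CONGEST* model, in which messages have $O(\log n)$ bits and every node initially knows the identifiers (IDs) of its neighbors. In this model, comparison-based broadcast needs $\Omega(|E|)$ messages [AGPV90], while algorithms that hash IDs need only $\tilde O(n)$ [KKT15].

Pai, Pandurangan, Pemmaraju, and Robinson [PPPR21] established a similar picture for coloring. Comparison-based $(\Delta+1)$-coloring needs $\Omega(n^2)$ messages. Without that restriction, they obtained $\Delta+1$ colors with $\tilde O(n^{3/2})$ messages in $\tilde O(\mathrm{diam}+\sqrt n)$ rounds, and $(1+\varepsilon)\Delta$ colors with $\tilde O(n/\varepsilon^2)$ messages in $\tilde O(n)$ rounds. Their lower bound for unrestricted algorithms is $\Omega(n)$.

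Both algorithms are slow because they first broadcast a random seed, using [KKT15, GP18]. With a common seed, a node can compute the random choices of its neighbors for free. For example, with $2\Delta$ colors each node can derive $O(\log n)$ trial colors from the seed and its ID, and talk only to neighbors with which it shares a trial color. This takes $O(\log n)$ rounds and $\tilde O(n)$ messages, and it never creates a conflict. Distributed palette sparsification [ACK19, FGHKN24] extends this approach to $\Delta+1$ colors. The recent preprint [Fast26] obtains fast $(\Delta+1)$-coloring with near-linear communication; to our knowledge it too relies on shared randomness.

In polylogarithmic time a seed cannot reach the whole network. The authors of [PPPR21] asked whether their message bounds can nevertheless be achieved in polylogarithmic time. This raises two questions. Can such a fast algorithm send a truly subquadratic number of messages? Can it send a near-linear number, and thus be *singularly optimal*?

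**Our contributions.** We answer the first question affirmatively. An algorithm is *zero-error* if adjacent nodes never output the same color, so that only its cost is random.

**Theorem 1.1.** *For $\Delta<P\le 2\Delta$, there is a zero-error KT1 CONGEST algorithm with private coins that computes a $P$-coloring in $O(\log^3 n)$ rounds with*
$$\tilde O\Big(n\cdot\min\big\{\Delta^{2/3},\ \Delta/\sqrt{P-\Delta}\big\}\Big)$$
*messages.*

This is $\tilde O(n^{5/3})$ for $\Delta+1$ colors, and $\tilde O(n^{3/2})$ for $(1+\varepsilon)\Delta$ colors with constant $\varepsilon$. We answer the second question negatively for zero-error algorithms, which include deterministic ones.

**Theorem 1.2.** *Let the IDs come from $[n^4]$, and let $1\le T\le n^{1/8}$. There is a degree $\Delta=\Theta(n/(T\log n))$ for which every zero-error KT1 CONGEST algorithm with private coins that computes a $2\Delta$-coloring in $T$ rounds needs*
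$$\Omega\big(n^{11/8}/(T^3\log^5 n)\big)$$
*messages. This holds on connected networks, even if the nodes know $n$ and $\Delta$.*

To our knowledge, this is the first superlinear message lower bound for KT1 coloring that allows arbitrary computation on polynomially large IDs. It shows that shared randomness reduces the message complexity of fast zero-error coloring by a polynomial factor.

**What remains open?** The exponents do not match. For polylogarithmic time and zero error, the optimal exponent of $n$ lies in $[11/8,3/2]$ with $2\Delta$ colors, and in $[11/8,5/3]$ with $\Delta+1$ colors. In particular, we match the $\tilde O(n^{3/2})$ bound of [PPPR21] for $\Delta+1$ colors only when $\Delta\le n^{3/4}$. Also, Theorem 1.2 does not cover algorithms that may output an improper coloring with small probability.

**Technical overview.** The algorithm replaces the seed with fixed lists of *candidate* colors, one family of lists per ID. ID-indexed set systems of this kind go back to Linial [Lin92]. To test a color, a node queries only the neighbors that have it as a candidate. The difficulty is that the graph may be chosen with knowledge of the lists, so the free colors of a node might avoid its candidates. We show that a sufficiently spread random choice by one node is biased toward the lists of only a few IDs. Hence few nodes are harmed.

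The nodes are colored in a random order, and later nodes sample more colors, as in [AY25]. We use two devices from the dynamic algorithm of Gil and Halldórsson [GH26]: a small random set of nodes pays for full information about its neighborhood, and colors that are expensive to test are never tried.

For the lower bound, consider two distant parts of a network. If a node in one part can output the same color as a node in the other, a zero-error algorithm must have ruled out an edge between them. An adversary that adds edges between likely conflicts, similar to that of [ACS22], forces the colors to be unpredictable. Then $s$ runs on each side produce about $s^2$ times as many colliding pairs as one run.

On the other hand, we prove that $b$ bits of communication in $T$ rounds rule out only $O(Tb)$ pairs. We attach a long random layered graph to each part. A node cannot tell which of its potential neighbors lie in the next layer and which in the previous one. A weighted Fourier norm carries this uncertainty through $T$ layers at the cost of a factor $O(T)$. Since $s$ runs communicate only $s$ times as much as one, each run must be expensive.

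### 1.1 Organization

Section 2 fixes the model. Section 3 proves Theorem 1.1, and Section 4 proves Theorem 1.2.

**Remark.** The candidate lists are obtained by the probabilistic method, and one family works for all graphs. As usual in CONGEST, local computation is free, so every node can find the lexicographically first valid family.

## 2 Preliminaries

**Notations and definitions.** The $n$ nodes have distinct IDs in $[N]$, where $N=n^{O(1)}$, and we identify a node with its ID. Each node knows $N$, the maximum degree $\Delta<n$, its own ID, and the set of its neighbors' IDs. All nodes start in round 1, rounds are synchronous, and outputs are irrevocable.

A $P$-coloring algorithm is *zero-error* if, for all inputs and all coin outcomes, outputs lie in $[P]$ and adjacent nodes never output the same color. It *takes $T$ rounds and $M$ messages* if, on every input, with probability at least $1-1/n$, all nodes output by round $T$ and at most $M$ messages are sent by then. "Whp" means with probability $1-n^{-c}$ for an arbitrarily large constant $c$.

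**Concentration inequalities.** We use two standard bounds.

**Inequality 2.1 (Chernoff).** *If $X$ is a sum of independent indicators with mean $\mu$, then $\Pr[|X-\mu|\ge t]\le 2\exp(-t^2/(2\mu+t))$.*

**Inequality 2.2.** *Let $X$ be the sum of a finite sequence of indicators, and let $Y$ be the sum of their conditional expectations given the past. For $\gamma\in(0,1]$ and $a>0$, each of the bounds*
$$X\le(1+\gamma)Y+a/\gamma\qquad\text{and}\qquad Y\le(1+\gamma)X+a/\gamma$$
*fails with probability at most $e^{-a/2}$.*

The second inequality follows by applying Markov's inequality to the supermartingale $\exp(tX-(e^t-1)Y)$ with $t=\pm\gamma$.

## 3 Algorithm with $\tilde O(n\Delta^{2/3})$ Messages

Let $\lambda=\lceil C\ln N\rceil$ for a large constant $C$, and set
$$\Lambda=10^6\lambda^2,\qquad \eta=\max\{1-\Delta/P,\ 2(\Lambda^2/P)^{1/3}\},\qquad f=\sqrt{P/\eta}.$$
If $\eta>1/2$, then $\Delta$ is polylogarithmic and we run only the final procedure of Section 3.2. We therefore assume $\eta\le1/2$.

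Let $q_i=0.9^i$, and let $k\le\lambda$ be the first index with $q_k\le\eta$. For $i\in[k]$, define
$$\gamma_i=\frac{q_i}{100},\qquad \pi_i=\frac{\Lambda f}{q_iP}<1,\qquad D=\gamma_i\pi_iP=\frac{\Lambda f}{100}.$$
Since $1/\gamma_i\le112/\eta$, $1/\eta\le f$, and $P=\eta f^2$, we have
$$\frac{\lambda}{\gamma_i}\le \frac D{80}\qquad\text{and}\qquad\frac{\lambda^2\Delta}{\gamma_i f}\le\frac D{80}.\tag{1}$$

### 3.1 Candidate Lists

**Lemma 3.1.** *There are sets $C_i(v)\subseteq[P]$, for $i\in[k]$ and $v\in[N]$, with $\big||C_i(v)|-\pi_iP\big|\le D$, such that for all $U\subseteq[N]$, $F\subseteq[P]$, and $\gamma\in\{\gamma_i,1\}$,*
$$\sum_{u\in U}|C_i(u)\cap F|\le(1+\gamma)\pi_i|U||F|+\frac{\lambda(|U|+|F|)}{\gamma}.\tag{2}$$

*Proof.* Put each color into $C_i(v)$ independently with probability $\pi_i$. A size bound fails with probability at most $2e^{-\gamma_iD/3}\le2e^{-\lambda}$.

For (2), let $\mu=\pi_i|U||F|$, $a=\lambda(|U|+|F|)$, and $t=\gamma\mu+a/\gamma$. Then $t^2\ge4a\mu$ and $t\ge a$, so (2) fails with probability at most $2e^{-a/2}$. There are at most $(2N)^{|U|+|F|}$ pairs of sets with given sizes, and a union bound completes the proof. ∎

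A color $c$ is *crowded* for $v$ if, for some $j$, more than $4\pi_j\Delta$ neighbors $u$ of $v$ have $c\in C_j(u)$. A node can determine its crowded colors without communication.

**Observation 3.2.** *At most $D$ colors are crowded for any node.*

*Proof.* Let $F$ be the set of colors that are crowded because of $j$. By (2) with $\gamma=1$,
$$4\pi_j\Delta|F|\le2\pi_j\Delta|F|+\lambda(\Delta+|F|).$$
As $\pi_j\Delta\ge\lambda$, this gives $|F|\le\lambda/\pi_j\le f$. Finally, $kf\le D$. ∎

The next lemma says that a spread choice of color is biased toward few lists. For a vector $p$ indexed by colors, write $p(A)=\sum_{c\in A}p(c)$ and $|p|=p([P])$. Define the *excess* of $p$ on $v$ by
$$\mathrm{ex}_i(p,v)=\max\Big\{0,\ p(C_i(v))-(1+\gamma_i)\pi_i|p|-\frac{\lambda}{\gamma_if}\Big\}.$$

**Lemma 3.3.** *If $p\in[0,1/f]^P$ and $|p|\le1$, then $\sum_{v\in[N]}\mathrm{ex}_i(p,v)\le\lambda/\gamma_i$.*

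*Proof.* Let $U$ be the set of IDs with positive excess. Write $p=\frac1f\int_0^1\mathbf 1_{F_x}\,dx$, where $F_x=\{c:fp(c)>x\}$. Integrating (2) over $x$ gives
$$\sum_{v\in U}p(C_i(v))\le(1+\gamma_i)\pi_i|U||p|+\frac{\lambda|U|}{\gamma_if}+\frac{\lambda|p|}{\gamma_i}.\qquad∎$$

### 3.2 Coloring Procedures

Each node $v$ privately draws $x_v$ uniformly from $[0,\Delta/P)$. Its *level* is $i$ if $1-q_{i-1}\le x_v<1-q_i$. If $x_v\ge1-q_k$, the node is *deferred*. Levels $1,\dots,k$ are processed in order, each for $\lambda$ iterations.

**Coloring a level.** In each iteration of level $i$, every uncolored node $v$ of that level takes the following *turn*.

1. Draw a sequence of $\lceil\lambda/q_i\rceil$ independent uniform samples from $C_i(v)$, and delete the crowded ones.
2. For $j=1,\dots,i$:
   - Truncate the sequence to its first $\lceil\lambda q_j/q_i\rceil$ entries.
   - Ask each neighbor $u$ for which $C_j(u)$ contains a remaining sample for its level and color. Each such neighbor is asked once.
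   - Delete the samples that are held by a neighbor of level $j$.
3. If a sample remains, *try* the first one, $c$, by sending it to every neighbor $u$ with $c\in C_i(u)$. *Keep* and output $c$ unless a neighbor with a smaller ID also tries $c$.

**Coloring the remaining nodes.** After level $k$, every uncolored node collects the colors of all its neighbors and runs the classical trial algorithm [Joh99]. In each iteration, with probability $1/2$, it tries a uniformly random color that no neighbor holds. It keeps the color if no neighbor tries the same one. All trials and outcomes are sent to all neighbors. A node succeeds with probability at least $1/4$ per iteration, so whp this takes $O(\log n)$ rounds and $O(\Delta\log n)$ messages per participating node.

### 3.3 Analysis

A node of level $j$ only tries colors from its list $C_j$. Hence Step 2 finds every neighbor that holds the tried color, and two neighbors that try the same color hear from each other in Step 3. The algorithm is therefore zero-error.

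We condition on levels with the following properties, which hold whp by Inequality 2.1 because $\eta^3P\ge8\Lambda^2$.

> (a) For all $j\le i$, each node has at most $(q_{j-1}-q_i+\gamma_i)P$ neighbors with level in $[j,i]$.
>
> (b) Level $i$ has $O(q_in)$ nodes. There are $O(\eta n)$ deferred nodes, and none if $\eta=1-\Delta/P$.

Order the turns by iteration and then by ID, giving already colored nodes empty turns. Given the earlier turns, let $p(c)$ be the probability that a turn tries $c$, and let $p'(c)$ be the probability that it keeps $c$. A tried color must be one of the samples, so in level $j$,
$$p'(c)\le p(c)\le\frac{\lceil\lambda/q_j\rceil}{\pi_jP-D}\le\frac1f.$$
Thus Lemma 3.3 applies to both vectors in every turn.

Call a node $v$ of level $i$ *lucky* if $\mathrm{ex}_i(p,v)+\mathrm{ex}_i(p',v)$, summed over all turns of its neighbors, is at most $D$.

**Lemma 3.4.** *At most $O(nf/P)$ non-deferred nodes are unlucky. Moreover, whp the following holds for every lucky node $v$ of level $i$ and every interval of turns. If the neighbors of $v$ try colors $a\le P$ times during the interval, then at most $\pi_ia+5D$ of these colors, counted with multiplicity, lie in $C_i(v)$. The same holds with "keep" in place of "try".*

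*Proof.* There are at most $\lambda n$ turns. By Lemma 3.3, the total excess is at most $\lambda n\sum_i2\lambda/\gamma_i=O(\lambda^2n/\eta)$. The number of unlucky nodes is therefore $O(\lambda^2n/(\eta D))=O(nf/P)$.

Fix $v$ and an interval, write $\gamma=\gamma_i$, and let $X$ count the tries that lie in $C_i(v)$. By Inequality 2.2, whp for all nodes and intervals,
$$X\le(1+\gamma)\sum p(C_i(v))+\frac\lambda\gamma\qquad\text{and}\qquad\sum|p|\le(1+\gamma)a+\frac\lambda\gamma,$$
where the sums range over the neighbors' turns in the interval. There are at most $\lambda\Delta$ such turns. If $v$ is lucky, it follows that
$$X\le(1+\gamma)^3\pi_ia+(1+\gamma)\Big(D+\frac{\lambda^2\Delta}{\gamma f}\Big)+\frac{3\lambda}\gamma\le\pi_ia+5D.$$
The last step uses (1) and $\gamma\pi_ia\le D$. The proof for kept colors is the same with $p'$. ∎

**Lemma 3.5.** *Whp, every lucky node is colored during its level.*

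*Proof.* Consider a turn of an uncolored node $v$ of level $i$, and suppose that the bounds of Lemma 3.4 hold for $v$ on all intervals of earlier turns. This condition is determined by the past. We show that $v$ then keeps a color with probability at least $1/2$. The probability that $v$ fails in $\lambda$ such turns is then at most $2^{-\lambda}$, which proves the lemma.

Let $S_j$ be the set of uncrowded colors in $C_i(v)$ that are not held by a neighbor of level less than $j$. Let $F$ be the set of uncrowded colors in $C_i(v)$ that are held by no neighbor. Recall that $\pi_iq_iP=100D$. Property (a) and Lemma 3.4 give three bounds.

- The neighbors hold at most $\pi_iP-94D$ colors of $C_i(v)$. By Lemma 3.1 and Observation 3.2, $|F|\ge90D$.
- The neighbors with level in $[j,i]$ hold at most $100Dq_{j-1}/q_i+6D\le120Dq_j/q_i$ colors of $C_i(v)$. Hence $|F|/|S_j|\ge q_i/(3q_j)$.
- In the current iteration, neighbors with smaller IDs try at most $100D/9+6D\le18D$ colors of $C_i(v)$.

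Also, $|F|/|C_i(v)|\ge q_i/3$.

Extend the samples to an infinite sequence, and let $c^*$ be its first entry in $F$. Then $c^*$ is uniform on $F$. With probability at least $1-(k+1)e^{-\lambda/3}$, it is among the first $\lceil\lambda/q_i\rceil$ samples and, for every $j$, among the first $\lceil\lambda q_j/q_i\rceil$ samples that lie in $S_j$. In that case it survives every truncation. All surviving samples lie in $F$, so $v$ tries $c^*$. Finally, a neighbor with a smaller ID tries $c^*$ with probability at most $18/90$. ∎

*Proof of Theorem 1.1.* There are $k\lambda$ iterations of $O(k)$ rounds each, for a total of $O(\log^3n)$ rounds.

Since crowded colors are deleted, a turn in level $i$ sends
$$O\Big(\sum_{j\le i}\frac{\lambda q_j}{q_i}\,\pi_j\Delta\Big)=\tilde O(f/q_i)$$
messages. By (b), all turns together send $\tilde O(nf)$ messages. By Lemmas 3.4 and 3.5, the non-deferred nodes that remain uncolored send another $\tilde O(\Delta\cdot nf/P)=\tilde O(nf)$.

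If $\eta=1-\Delta/P$, no node is deferred, and $f=P/\sqrt{P-\Delta}\le P^{2/3}$. Otherwise both $f$ and $\eta\Delta$ are $\tilde O(\Delta^{2/3})$, so the total, including the deferred nodes, is $\tilde O(n\Delta^{2/3})$. In this second case $P-\Delta\le\eta P=\tilde O(\Delta^{2/3})$, so the claimed minimum is $\tilde\Omega(\Delta^{2/3})$. ∎

## 4 Lower Bound of $\tilde\Omega(n^{11/8})$ Messages

Fix a zero-error algorithm with $P=2\Delta$ colors that takes $T$ rounds and $M$ messages. We assume that $n$ is large and even; for odd $n$, add one padding node. Set
$$\Delta=\Big\lfloor\frac{c_0n}{T\log n}\Big\rfloor,\qquad L=\lceil32\ln(P+1)\rceil,\qquad h=\Big\lfloor\frac{\Delta}{4L}\Big\rfloor,$$
where $c_0$ is a small constant.

### 4.1 The Hard Networks

A *half* has $n/2$ nodes and consists of three parts.

- **The front** is a set $X$ with $40P\le|X|\le80P$, divided into *groups* of $h$ nodes. It carries a graph $H$ of maximum degree at most $3\Delta/8$, chosen below.
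- **The tails.** Each group $A_0$ has $L$ tails. A tail consists of layers $A_1,\dots,A_{T+1}$ of $h$ nodes each. For $0\le i\le T$, each pair in $A_i\times A_{i+1}$ is a *tail edge* independently with probability $1/2$.
- **The padding** is a long path. Each group and each layer is joined up into a path, whose first node is attached to the padding. The attachment points are more than $2T+2$ apart, and equally far from the last padding node. This last node also carries $\Delta-2$ padding leaves.

For small $c_0$, all of this fits into $n/2$ nodes. A *network* consists of two halves, with an edge between their last padding nodes. It is connected and has maximum degree $\Delta$. Both facts remain true if we change the tail edges arbitrarily, or add any edges between one group of each half.

Every node receives an independent uniform ID from $[n^4]$. A *run* is a choice of IDs, edges, and coins for one half. It determines what the front and tail nodes do in the first $T$ rounds, whatever the other half is. If IDs collide in a run, we regard its nodes as having no output.

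### 4.2 Forcing Many Collisions

**Lemma 4.1.** *Fix distinct IDs for $X$. There are a distribution over graphs $H$ and random variables $O_u$, $u\in X$, with the following properties. Each $O_u$ is either $\bot$ or the color that $u$ outputs by round $T$. Writing $\mu_u(c)=\Pr[O_u=c]$, for some $R=\Theta(\sqrt\Delta)$ and a constant $\kappa$:*

1. *$\sum_{u,c}\mu_u(c)\ge0.9|X|$;*
2. *$\mu_u(c)\le2/R$ for all $u$ and $c$;*
3. *every color occurs at most $\kappa$ times among the $O_u$;*
4. *$\Pr[O_u=O_{u'}\ne\bot]\le9\kappa/\Delta$ for all $u\ne u'$.*

*Proof.* Let $R=\lfloor\sqrt{\Delta/320}\rfloor$. We construct $H_1,\dots,H_\Delta$ in order. The graph $H_t$ has three kinds of edges, and each kind contributes at most $\Delta/8$ to any degree.

First, partition $X$ into $\kappa=O(1)$ cliques of size at most $\Delta/8$. Every color is then output at most $\kappa$ times in $X$.

Second, call $c$ *frequent* for $u$ at step $t$ if
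$$\sum_{t'<t}\Pr[u\text{ outputs }c\mid H_{t'}]\ge\Delta/R.$$
A node has at most $R$ frequent colors. For each $c$, partition the nodes for which $c$ is frequent into cliques of size $40R$ and at most one smaller clique. This adds at most $40R^2\le\Delta/8$ to each degree. Under $H_t$, at most $|X|/40+P\le|X|/20$ nodes output a color that is frequent for them.

Third, join $u$ and $u'$ if
$$\sum_{t'<t}\Pr[u,u'\text{ output the same color}\mid H_{t'}]\ge8\kappa.$$
For fixed $u$, these sums total at most $\kappa\Delta$ over all $u'$. So at most $\Delta/8$ edges are added at $u$.

Let $H=H_t$ for a uniform $t\in[\Delta]$. Let $O_u$ be the output of $u$ if that color is not frequent for $u$ at step $t$, and $\bot$ otherwise.

All front nodes output with probability at least $1-2/n$, which gives (1). A color stops contributing to $\mu_u$ once it is frequent, so $\mu_u(c)\le(\Delta/R+1)/\Delta\le2/R$. Property (3) follows from the first kind of edges. A pair stops sharing colors once it is joined, so the probability in (4) is at most $(8\kappa+1)/\Delta$. ∎

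From now on $H$ is drawn from this distribution, which depends only on the IDs of $X$. If those IDs collide, take $H$ empty and all $O_u=\bot$. Set
$$\theta=\sqrt{18\kappa^3/(R\Delta)}=\Theta(\Delta^{-3/4}),\qquad s=\lfloor(2\theta)^{-1/2}\rfloor=\Theta(\Delta^{3/8}).$$

**Observation 4.2.** *Let $\psi\in[0,2/R]^P$ have total mass at most $1$, and let $U=\{u\in X:\langle\mu_u,\psi\rangle>\theta\}$. Then $\sum_{u\in U}\langle\mu_u,\psi\rangle\le2$.*

*Proof.* By Property (3), $\sum_{u\in X}\langle\mu_u,\psi\rangle\le\kappa$, so $|U|\le\kappa/\theta$. Let $J_c$ count the nodes $u\in U$ with $O_u=c$. Using $J_c\le1+\binom{J_c}2$ and Property (4),
$$\sum_c\psi(c)\,\mathbb E[J_c]\le1+\frac2R\cdot\frac{\kappa^2}{\theta^2}\cdot\frac{9\kappa}\Delta=2.\qquad∎$$

**The experiment.** Draw the IDs of a front. Choose a uniform group $A_0$ and a uniform tail $A_1,\dots,A_{T+1}$ of it, which we call the *secret tail*. Draw the IDs and the tail edges of the secret tail. Keeping all of this fixed, draw everything else independently $s$ times, including $H$ and all coins. This gives $s$ *left runs*.

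Repeat the whole procedure independently to obtain $s$ *right runs*, with group $A'_0$ and secret tail $A'_1,\dots,A'_{T+1}$. Let $B$ be the set of pairs $(u,v)\in A_0\times A'_0$ such that, by round $T$, $u$ in some left run and $v$ in some right run output the same color.

**Lemma 4.3.** *$\mathbb E|B|\ge s^2h^2/(4P)$.*

*Proof.* Choose $u\in A_0$ and $v\in A'_0$ uniformly. We first show that fixing the secret tail has little effect on $O_u$.

Given the front IDs and $u$, the $L$ tails of its group are independent. Their mutual informations with $O_u$ therefore sum to at most $\ln(P+1)$. By Pinsker's inequality and concavity, conditioning on the secret tail changes the law of $O_u$ by at most $\sqrt{\ln(P+1)/(2L)}\le1/8$ in expected total variation distance.

Let $\phi_u(c)$ be the minimum of $\mu_u(c)$ and the conditional probability of $O_u=c$ given the secret tail. By Property (1), $\mathbb E\sum_c\phi_u(c)\ge3/4$. Define $\phi_v$ in the same way, and let $z=\langle\phi_u,\phi_v\rangle$. The two vectors are independent and identically distributed, so
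$$\mathbb E[z]=\|\mathbb E\phi_u\|_2^2\ge\frac9{16P}.$$
We have $z\le\langle\mu_u,\mu_v\rangle$, and $u$ is uniform in its front. By Observation 4.2 with $\psi=\mu_v$, the outcomes with $z>\theta$ contribute at most $2/|X|\le1/(20P)$ to this expectation. Hence $\mathbb E[z\,\mathbf 1_{z\le\theta}]\ge1/(2P)$.

Now condition on $u$, $v$, and the fixed data of both sides, and suppose $z\le\theta$. Randomly discard outcomes so that each left run gives $u$ the color $c$ with probability exactly $\phi_u(c)$, and similarly on the right. Let $Z$ count the pairs of a left and a right run that give the same color. Then $\mathbb E Z=s^2z$ and
$$\mathbb E[Z(Z-1)]\le2s^3\cdot\frac2R\,z+s^4z^2\le\Big(\frac{4s}R+s^2\theta\Big)\mathbb EZ\le\mathbb EZ.$$
Thus $\Pr[Z\ge1]\ge\mathbb EZ-\frac12\mathbb E[Z(Z-1)]\ge s^2z/2$. Averaging gives $\Pr[(u,v)\in B]\ge s^2/(4P)$. ∎

### 4.3 Few Messages Rule Out Few Edges

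This subsection proves the following bound.

**Lemma 4.4.** *With probability $1-O(s/n)$, we have $|B|=O(Ts(M+n)\log n)$.*

**Transcripts.** Call the nodes of $A_0,\dots,A_T$ and $A'_0,\dots,A'_T$ *monitored*. The *transcript* of a monitored node records, for each run on its side, its output and all messages that it sends or receives in the first $T$ rounds. Each message is listed with its round and the ID of the other endpoint. We use a prefix-free encoding with $O(\log n)$ bits per message and per run.

With probability $1-O(s/n)$, all IDs drawn in the experiment are distinct, and for each $i$ the network formed by the $i$-th left and right runs sends at most $M$ messages. The total length of all transcripts is then at most
$$b=O(s(M+n)\log n).$$
We work on this event and take $b\ge n\log n$.

Arrange the layers in the sequence $A'_{T+1},\dots,A'_0,A_0,\dots,A_{T+1}$. The *pool* $\Pi_w$ of a monitored node $w$ is the set of IDs in the two layers next to its own.

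For $S\subseteq\Pi_w$, let $g_w(S)=1$ if the transcript of $w$ stays valid when its neighbors in $\Pi_w$ are exactly $S$, and let $g_w(S)=0$ otherwise. Validity means two things:

- $S$ contains every ID of $\Pi_w$ with which $w$ exchanges a recorded message.
- In each run, given its coins, its other neighbors, and the recorded incoming messages, $w$ sends the recorded messages and gives the recorded output.

For a set $y\subseteq A_0\times A'_0$ of *cross edges*, let $\Phi(y)$ be the probability, over a fresh uniform choice of the tail edges of the left secret tail, that $g_w=1$ for all left monitored nodes $w$. Define $\Phi'(y)$ in the same way on the right.

**Lemma 4.5.** *If $y\cap B\ne\emptyset$, then $\Phi(y)\Phi'(y)=0$.*

*Proof.* Suppose that $(u,v)\in y\cap B$, as witnessed by left run $i$ and right run $j$, and that both probabilities are positive. Take the network of these two runs. Add the edges $y$, and replace the tail edges of the secret tails by choices for which all $g_w$ equal $1$. The result is a legal input. Only monitored nodes and nodes of $A_{T+1}\cup A'_{T+1}$ have new neighborhoods.

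Measure distances in the union of the old and new networks. We claim that for $t\le T$, every node at distance at least $t$ from $A_{T+1}\cup A'_{T+1}$ sends the same messages in round $t$ in both networks. By induction, all its old and new neighbors sent the same messages in earlier rounds. The claim then follows because the node either has an unchanged neighborhood or satisfies $g_w=1$.

The nodes $u$ and $v$ are at distance $T+1$ from those layers. They therefore receive the same messages through round $T$ and give their old outputs, which are equal. They are now adjacent, contradicting zero error. ∎

**Observation 4.6.** *Except with probability $2/n$, both $\Phi(\emptyset)$ and $\Phi'(\emptyset)$ are at least $2^{-b}/n$.*

*Proof.* Fix everything except the tail edges of the left secret tail. The probability of producing a given family of left transcripts is at most the value $\Phi(\emptyset)$ defined by that family. There are at most $2^b$ families of length at most $b$. The right side is symmetric. ∎

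**A weighted norm.** We describe the left side; the right side is symmetric. Let
$$\alpha_i=\frac{T-i}{T-i+1}\quad(0\le i\le T),\qquad\beta=\frac{1-\alpha_0}4=\frac1{4(T+1)}.$$
Note that $\alpha_i(2-\alpha_{i+1})=1$ for $i<T$.

For $w\in A_i$, regard $g_w$ as a function of the bits $x_j$, $j\in\Pi_w$. Call a coordinate *forward* if it belongs to $A_{i+1}$, and *backward* otherwise. Expand $g_w$ in the product basis given by the following table.

| Coordinate | Basis | Weight of the nonconstant element |
|---|---|---|
| forward | $1,\ 2x_j-1$ | $\alpha_i$ |
| backward, $i\ge1$ | $1,\ 2x_j-1$ | $2-\alpha_i$ |
| backward, $i=0$ | $1,\ x_j$ | $\beta$ |

The weight of a basis function is the product of the weights of its nonconstant factors. Let $\nu_w$ be the sum, over all basis functions, of the weight times the squared coefficient of $g_w$. The next proof is a weighted form of the standard random restriction computation [OD14].

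**Lemma 4.7.** *Except with probability $1/n$, the product of $\nu_w$ over all monitored nodes is at most $n^{3n}2^b$.*

*Proof.* First fix a Boolean function $g$, and make each coordinate forward or backward independently with probability $1/2$. The quantity $\nu$ is a tensor product of one quadratic form per coordinate. Its expectation is the tensor product of the averaged forms.

Consider one coordinate, with function values $g_0$ and $g_1=g_0+d$. For $i\ge1$, the averaged form is
$$(g_0+d/2)^2+d^2/4=\tfrac12g_0^2+\tfrac12g_1^2.$$
For $i=0$, it is
$$\tfrac12\big[(g_0+d/2)^2+\alpha_0d^2/4\big]+\tfrac12\big[g_0^2+\beta d^2\big]=\tfrac34g_0^2+\tfrac14g_1^2.$$
In both cases $\mathbb E\nu$ is the mean of $g^2$ under a product measure, so $\mathbb E\nu\le1$. The split is balanced with probability at least $1/n$. Hence $\mathbb E\nu\le n$ for a uniform balanced split.

Now fix a monitored node $w$. Condition on the set $\Pi_w$, on the ID and coins of $w$, and on the IDs of its neighbors outside $\Pi_w$ in all runs on its side. The split of $\Pi_w$ into its two layers is still uniform among balanced splits. This is because IDs are drawn independently, and only front nodes see $H$. The graph $H$ depends only on the IDs of its own front, and these do not belong to the pool of any node in that front.

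Under this conditioning, each possible transcript defines a fixed function $g_w$. By Markov's inequality, a transcript of length $\ell$ has $\nu_w>n^32^\ell$ with probability at most $2^{-\ell}/n^2$. Kraft's inequality gives a union bound over all transcripts, including the actual one. A further union bound over $w$ completes the proof. ∎

Write $\Phi(y)=\sum_S\Phi_S\prod_{e\in S}y_e$, where $S$ ranges over sets of cross edges, and define $\|\Phi\|^2=\sum_S\beta^{|S|}\Phi_S^2$.

**Lemma 4.8.** *We have $\|\Phi\|^2\le\prod_w\nu_w$, where $w$ ranges over the left monitored nodes. The same holds for $\Phi'$ on the right.*

*Proof.* Multiply the expansions of the $g_w$ and average over the tail edges. A term survives only if every potential tail edge is used by both of its endpoints or by neither. In particular, no edge to $A_{T+1}$ is used. Thus $\Phi_S$ is a sum over sets $Y$ of potential tail edges within $A_0\cup\dots\cup A_T$. The term for $Y$ is the product over $w$ of the coefficient of $g_w$ on the edges of $S\cup Y$ at $w$.

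Since $\alpha_i(2-\alpha_{i+1})=1$, the weights of these coefficients multiply to $\beta^{|S|}$. Scale each coefficient by the square root of its weight. Let $a(S,Y)$ be the product of the scaled coefficients over even layers, and $a'(Y)$ the product over odd layers. Then
$$\beta^{|S|/2}\Phi_S=\sum_Ya(S,Y)\,a'(Y),$$
and Cauchy–Schwarz gives
$$\|\Phi\|^2\le\Big(\sum_{S,Y}a(S,Y)^2\Big)\Big(\sum_Ya'(Y)^2\Big).$$
Every edge of $Y$ has exactly one endpoint in an even layer and one in an odd layer. Both sums therefore factor over nodes, and the factor of $w$ is at most $\nu_w$. ∎

*Proof of Lemma 4.4.* Let $r=\beta/2$, and consider
$$Q=\sum_{y\subseteq B}(1+r)^{|B|-|y|}(-r)^{|y|}\,\Phi(y)\Phi'(y).$$
By Lemma 4.5, only $y=\emptyset$ contributes. By Observation 4.6, $Q\ge(1+\beta/2)^{|B|}\,2^{-O(b)}$.

On the other hand, $Q$ is the $|B|$-th tensor power of the bilinear form $(1+r)g_0g_0'-rg_1g_1'$, applied to the restrictions of $\Phi$ and $\Phi'$ to subsets of $B$. In the coordinates $(g_0,\sqrt\beta\,(g_1-g_0))$, this form has the matrix
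$$\begin{pmatrix}1&-\sqrt\beta/2\\-\sqrt\beta/2&-1/2\end{pmatrix}.$$
Its eigenvalues $x$ satisfy $(x-1)(x+1/2)=\beta/4$, so its operator norm is at most $1+\beta/6$. In the same coordinates, the restriction of $\Phi$ has entries $\beta^{|S|/2}\Phi_S$ for $S\subseteq B$, and hence Euclidean norm at most $\|\Phi\|$. By Lemmas 4.7 and 4.8,
$$Q\le(1+\beta/6)^{|B|}\,\|\Phi\|\,\|\Phi'\|\le(1+\beta/6)^{|B|}\,2^{O(b)}.$$
Comparing the two bounds gives $|B|=O(b/\beta)=O(Tb)$. ∎

### 4.4 Analysis

*Proof of Theorem 1.2.* We always have $|B|\le h^2$. Lemmas 4.3 and 4.4 therefore give
$$\frac{s^2h^2}{4P}\le O\big(Ts(M+n)\log n\big)+O(h^2s/n).$$
The last term is negligible, because $P\le n$ and $s\to\infty$. Substituting $s=\Theta(\Delta^{3/8})$ and $h=\Theta(\Delta/\log n)$, we obtain
$$M+n=\Omega\Big(\frac{\Delta^{11/8}}{T\log^3n}\Big)=\Omega\Big(\frac{n^{11/8}}{T^{19/8}\log^{35/8}n}\Big).$$
For $T\le n^{1/8}$ the right-hand side is $\omega(n)$, so the same bound holds for $M$. ∎
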